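\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\dist}{\operatorname{dist}}

\title[Type I ancient Yamabe flows by superposition]{Type I ancient compact Yamabe flows\\ by superposition of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daskalopoulos, del Pino, King and Sesum found a four parameter family of type I ancient Yamabe flows on $S^n$, each resembling two shrinking solitons in the remote past. We give a short proof of their theorem. It rests on a superposition inequality for Green potentials, which follows from the maximum principle and the convexity of $s\mapsto s^p$.
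\end{abstract}

\maketitle

\section{Introduction}

Hamilton's \emph{Yamabe flow}
\begin{equation}\label{eq-YF}
\frac{\partial g}{\partial t}=-R\,g
\end{equation}
deforms a metric within its conformal class by its scalar curvature $R$. For its forward behavior on compact manifolds see Chow \cite{Ch}, Ye \cite{Y} and Brendle \cite{B}. This paper concerns solutions with an infinite past on the sphere $S^n$, $n\ge3$.

\begin{defn}
A solution of \eqref{eq-YF} on a compact manifold is \emph{ancient} if it is defined for all sufficiently negative $t$. It is of \emph{type I} if $|t|\max|\Rm|(\cdot,t)$ stays bounded as $t\to-\infty$, and of \emph{type II} otherwise.
\end{defn}

The shrinking round spheres and King's solutions \cite{K} are of type I. Type II examples were constructed by Daskalopoulos, del Pino and Sesum \cite{DPS} and, without rotational symmetry, by Chen, Kim and Musso \cite{CKM1,CKM2}. In \cite{DPKS1}, Daskalopoulos, del Pino, King and Sesum obtained new type I examples by merging two solitons. Our purpose is to give a simpler proof of that result.

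\medskip

We work in \emph{cylindrical coordinates}. Put $p=\frac{n+2}{n-2}$ and $s=\frac{2x}{n-2}$, and give $\R\times S^{n-1}$ the metric $g_{cyl}=(n-1)(n-2)(ds^2+g_{S^{n-1}})$, which has scalar curvature $1$. For $u=u(x,\tau)>0$, the metric $g=u^{\frac4{n-2}}g_{cyl}$ has $R=u^{-p}(u-u_{xx})$. Hence
\begin{equation}\label{eq-u}
(u^p)_\tau=u_{xx}+u^p-u
\end{equation}
is equivalent to the \emph{rescaled Yamabe flow}
\begin{equation}\label{eq-RYF}
\frac{\partial g}{\partial\sigma}=-(R-1)\,g,\qquad \sigma=\frac{4\tau}{n+2}.
\end{equation}
(The constant factors in $g_{cyl}$, $s$ and $\sigma$ are left implicit in \cite{DPKS1}.) With $t=-e^{-\sigma}$, the metric $|t|\,g$ solves \eqref{eq-YF}. It is of type I exactly when $|\Rm(g)|$ stays bounded as $\tau\to-\infty$.

Adding the poles $x=\pm\infty$ turns the cylinder into $S^n$. The \emph{lift} of $u$ is the function $\bar u=(\cosh s)^{\frac{n-2}2}u$, which is comparable to $e^{|x|}u$. It satisfies $g=(n-1)(n-2)\,\bar u^{\frac4{n-2}}g_{S^n}$, and \eqref{eq-u} becomes
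\begin{equation}\label{eq-sphere}
(\bar u^p)_\tau=\tfrac4{(n-2)^2}\,\Delta_{S^n}\bar u+\bar u^p-\tfrac n{n-2}\,\bar u .
\end{equation}
For each $a\in\R$ there is also a stereographic chart
\begin{equation}\label{eq-chart}
y=e^{\frac{2(x-a)}{n-2}}\,\theta\in\R^n\quad(\theta\in S^{n-1}),\qquad U(y,\tau)=e^{a-x}u(x,\tau),
\end{equation}
in which
\begin{equation}\label{eq-flat}
g=(n-1)(n-2)\,U^{\frac4{n-2}}|dy|^2,\qquad (U^p)_\tau=\tfrac4{(n-2)^2}\,\Delta U+U^p .
\end{equation}

\medskip

The solitons to be merged are the \emph{traveling waves} of \eqref{eq-u}. For every $\la>1$ there is a solution $v_\la(x-\la\tau)$ with $v_\la(0)=\frac12$ and the following properties; see \cite[\S3.2.2]{V} and \cite[Theorem 1.1 and \S2.2]{DKS}, where the parameter is $\beta=\la p/2$.
\begin{itemize}
\item[(W1)] $v_\la$ increases strictly from $0$ to $1$, and its lift is smooth and positive at the pole $x=-\infty$. In particular $v_\la(x)\le C_\la e^x$.
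\item[(W2)] $1-v_\la(x)\le C_\la e^{-\gamma_\la x}$, where $\gamma_\la>0$ is the smaller root of
\begin{equation}\label{eq-gamma}
\gamma^2-\la p\,\gamma+p-1=0 .
\end{equation}
\end{itemize}
Given $\la,\la'>1$ and $h,h'\in\R$, we write
\[
z=x-\la\tau+h,\qquad z'=-x-\la'\tau+h',
\]
and
\[
w_1=v_\la(z),\qquad w_2=v_{\la'}(z'),\qquad v=v_{\la,\la',h,h'}=\min(w_1,w_2).
\]
Both $w_1$ and $w_2$ solve \eqref{eq-u} and decrease in $\tau$. The following statement contains Theorems 1.1, 2.1 and 3.1 of \cite{DPKS1}.

\begin{thm}\label{thm-main}
For all $\la,\la'>1$ and $h,h'\in\R$ there are $T\in(-\infty,+\infty]$ and a solution $u=u_{\la,\la',h,h'}$ of \eqref{eq-u} on $\R\times(-\infty,T)$ such that
\[
0<u\le v_{\la,\la',h,h'} .
\]
The metric $g=u^{\frac4{n-2}}g_{cyl}$ extends to a smooth solution of the rescaled Yamabe flow on $S^n\times(-\infty,T)$. Its curvature is bounded on $S^n\times(-\infty,T']$ for every $T'<T$, so it defines a type I ancient solution of \eqref{eq-YF}. Moreover, for all sufficiently negative $\tau$,
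\begin{equation}\label{eq-L1}
\int_\R(v^p-u^p)(x,\tau)\,dx\le Ce^{d\tau},\qquad d=\frac{\gamma_\la\gamma_{\la'}+p-1}{p},
\end{equation}
and different parameters give different solutions.
\end{thm}

Throughout, $C$ denotes positive constants depending only on $n,\la,\la',h,h'$.

\medskip

Two earlier proofs are available. The one in \cite{DPKS1} expands the waves and their derivatives at the point where they cross, and derives \eqref{eq-L1} from a differential inequality. Separate arguments near the poles and on the cylindrical part then give the pointwise lower bounds needed for the curvature. In \cite{DPKS2} the same authors build a barrier by adding the pressures $w_i^{1-p}$ of waves with a time-dependent shift. They verify it in three regions, using the asymptotics of the waves and of two of their derivatives. Hsu \cite{Hs} corrects the sign of the shift and proves uniqueness and further properties. The barrier method also yields a fifth parameter and sharper pointwise bounds, which we do not treat.

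We keep the approximating solutions of \cite{DPKS1}, but control them from below by a single inequality. If $P[u]=(1-\partial_x^2)^{-1}u^p$, then
\begin{equation}\label{eq-key}
u\ \ge\ P[u]\ \ge\ P[w_1]+P[w_2]-1 .
\end{equation}
This holds on the whole line, with no shift and no error term, and its proof takes a few lines. It implies at once that $u$ is comparable to $\min(1,e^z,e^{z'})$, which gives existence, smoothness at the poles and the curvature bound. For these conclusions only the qualitative property (W1) is needed. Integrating the second inequality gives \eqref{eq-L1}, and that is the only place where (W2) is used.

Section \ref{sec-constr} proves \eqref{eq-key} and constructs the solutions. Section \ref{sec-geom} bounds their curvature.

\begin{remark}[The KPP equation and the origin of the method]
For a KPP equation with concave reaction term, a sum of solutions is a supersolution. Hamel and Nadirashvili \cite{HN1,HN2} combined fronts into entire solutions by comparisons of this kind. This does not carry over directly to \eqref{eq-u}, whose diffusion is nonlinear. Our observation is that it does carry over to the potentials of the functions $1-u^p$. Passing to potentials is a classical device for nonlinear diffusion, see Pierre \cite{P}. The use of monotonicity in time to bound a solution pointwise in terms of its potential appears in Bonforte and V\'azquez \cite[\S5.1]{BV}.
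\end{remark}

\section{Construction of the merging waves}\label{sec-constr}

Let $G(x)=\frac12e^{-|x|}$, so that $\int G=1$. For bounded continuous $f$, the function $G*f$ is the only bounded solution of $\phi-\phi''=f$. The triangle inequality gives
\begin{equation}\label{eq-harnack}
(G*f)(x)\ge e^{-|x-a|}\,(G*f)(a)\qquad\text{if } f\ge0 .
\end{equation}
The \emph{potential} of a bounded function $w\ge0$ is $P[w]=G*w^p$, the convolution being in $x$.

By (W1) and dominated convergence, $P[v_\la]\to1$ at $+\infty$. Fix $L$ such that $P[v_\la]\ge\frac34$ and $P[v_{\la'}]\ge\frac34$ on $[L,\infty)$. The interval
\[
I_\tau=\{x:\ z\ge L,\ z'\ge L\}=[\,\la\tau-h+L,\ -\la'\tau+h'-L\,]
\]
is nonempty for $\tau\le\tau_0:=(h+h'-2L)/(\la+\la')$. For such $\tau$ we set
\[
\rho(x,\tau)=\dist(x,I_\tau)=\max(0,\,L-z,\,L-z').
\]

\begin{thm}\label{thm-exist}
There are $T\in(\tau_0,+\infty]$ and a solution $u\le v$ of \eqref{eq-u} whose lift is smooth and positive on $S^n\times(-\infty,T)$. For $\tau\le\tau_0$ it satisfies \eqref{eq-L1} and
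\begin{equation}\label{eq-two}
\tfrac12\,e^{-\rho}\le u\le Ce^{-\rho}.
\end{equation}
The solution determines $(\la,\la',h,h')$.
\end{thm}

Equations \eqref{eq-sphere} and \eqref{eq-flat} are uniformly parabolic as long as the solution lies between two positive constants. We use three standard facts about such equations \cite{LSU}.
\begin{itemize}
\item[(S1)] Positive Lipschitz data on $S^n$ give a unique maximal positive solution of \eqref{eq-sphere}, continuous up to the initial time and smooth afterwards. It continues past any finite time up to which it stays between two positive constants.
\item[(S2)] Positive solutions obey the comparison principle, on $S^n$ and on closed balls in $S^n$.
\item[(S3)] If a smooth solution lies between two positive constants on $B_r\times[\tau-1,\tau]$, then each of its derivatives is bounded on $B_{r/2}\times[\tau-\frac12,\tau]$ in terms of $n$, $r$ and those constants.
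\end{itemize}

By (W1), the lift of $w_i$ is smooth and positive except at one pole, where it tends to $+\infty$ locally uniformly in $\tau$. These poles are opposite for $i=1,2$, so the lift of $v(\cdot,\tau)$ is positive and Lipschitz on $S^n$. For integers $m>-\tau_0$, let $u_m$ be the solution of \eqref{eq-u} given by (S1) with
\[
u_m(\cdot,-m)=v(\cdot,-m),
\]
and let $[-m,T_m)$ be its interval of existence. Rotational symmetry is preserved by uniqueness. The first lemma is as in \cite{DPKS1}.

\begin{lem}[Upper bound and monotonicity]\label{lem-upper}
We have $u_m\le v$, and $u_m$ is nonincreasing in $\tau$.
\end{lem}

\begin{proof}
Apply (S2) outside a small ball around the pole where the lift of $w_i$ is infinite. This gives $u_m\le w_i$ for $i=1,2$. For $0<\delta<T_m+m$ it follows that
\[
u_m(\cdot,-m+\delta)\le v(\cdot,-m+\delta)\le v(\cdot,-m)=u_m(\cdot,-m),
\]
and (S2) yields $u_m(\cdot,\tau+\delta)\le u_m(\cdot,\tau)$.
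\end{proof}

\begin{lem}[Equations for the potential]\label{lem-pot}
If $w$ is a bounded positive smooth solution of \eqref{eq-u}, then $P=P[w]$ satisfies
\[
P-P_{xx}=w^p,\qquad P_\tau=P-w .
\]
\end{lem}

\begin{proof}
The first identity holds by definition. By \eqref{eq-u}, the bounded function $\phi=\int_{\tau_1}^{\tau_2}w\,d\tau$ solves
\[
\phi-\phi''=\int_{\tau_1}^{\tau_2}w^p\,d\tau-w^p(\cdot,\tau_2)+w^p(\cdot,\tau_1).
\]
Therefore $\phi=\int_{\tau_1}^{\tau_2}P\,d\tau-P(\cdot,\tau_2)+P(\cdot,\tau_1)$. Now differentiate in $\tau_2$.
\end{proof}

We come to the main step.

\begin{prop}[Superposition]\label{prop-super}
On $\R\times[-m,T_m)$,
\[
u_m\ \ge\ P[u_m]\ \ge\ P[w_1]+P[w_2]-1 .
\]
\end{prop}

\begin{proof}
Since $u_m$ is nonincreasing in $\tau$, so is $P[u_m]$. The first inequality thus follows from $P_\tau=P-u_m$.

For the second, let $D=P[w_1]+P[w_2]-1-P[u_m]$. By Lemma \ref{lem-pot}, for $\tau>-m$,
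\begin{equation}\label{eq-D}
D-D_{xx}=w_1^p+w_2^p-1-u_m^p,\qquad D_\tau-D=1+u_m-w_1-w_2 .
\end{equation}
As $w_i\le1$, we have $w_1^p+w_2^p-1\le v^p$, and so $D\le G*(v^p-u_m^p)$. Hence $D\le0$ at $\tau=-m$. Also $D\le G*v^p(\cdot,-m)$ at all later times, and this bound tends to $0$ as $|x|\to\infty$.

Suppose that $D>0$ somewhere in $\R\times[-m,\tau_1]$, with $\tau_1<T_m$. Then $e^{-2\tau}D$ attains a positive maximum over this strip, at a point with $\tau>-m$. There $D_{xx}\le0$ and $D_\tau\ge2D$, so both expressions in \eqref{eq-D} are positive:
\begin{equation}\label{eq-contra}
w_1^p-u_m^p>1-w_2^p,\qquad w_1-u_m<1-w_2 .
\end{equation}
These conditions are symmetric in $w_1,w_2$, so we may assume $w_1\le w_2$ at this point. The convexity of $s\mapsto s^p$ and the second condition give
\[
w_1^p-u_m^p\le p\,w_1^{p-1}(w_1-u_m)\le p\,w_2^{p-1}(1-w_2)\le1-w_2^p ,
\]
which contradicts the first.
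\end{proof}

\begin{prop}[The limit solution]\label{prop-limit}
We have $T_m>\tau_0$. A subsequence of $u_m$ converges for $\tau\le\tau_0$ to a solution $u$ satisfying \eqref{eq-key} and \eqref{eq-two}. Up to some time $T>\tau_0$, this solution has a smooth positive lift and satisfies $u\le v$.
\end{prop}

\begin{proof}
Let $-m\le\tau<T_m$ and $\tau\le\tau_0$. By Proposition \ref{prop-super} and the choice of $L$, we have $P[u_m]\ge\frac12$ on $I_\tau$. Taking for $a$ in \eqref{eq-harnack} the point of $I_\tau$ nearest to $x$, and using (W1) for the upper bound, we get
\[
\tfrac12\,e^{-\rho}\le P[u_m]\le u_m\le v\le C\min(1,e^z,e^{z'})\le Ce^{-\rho}.
\]
On bounded time intervals $\rho-|x|$ is bounded. On such intervals the lifts $\bar u_m$ therefore lie between two positive constants independent of $m$. By (S1), $T_m>\tau_0$. By (S3), a subsequence of $\bar u_m$ converges smoothly on compact subsets of $S^n\times(-\infty,\tau_0]$. The inequalities above pass to the limit, and so does Proposition \ref{prop-super}, by dominated convergence. Finally, continue $u$ by (S1) to its maximal time $T>\tau_0$. The bound $u\le v$ persists by the comparison used in Lemma \ref{lem-upper}.
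\end{proof}

\begin{prop}[Distance to the two waves]\label{prop-L1}
Estimate \eqref{eq-L1} holds for $\tau\le\tau_0$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma_\la$ and $\gamma'=\gamma_{\la'}$. The polynomial in \eqref{eq-gamma} takes the value $p(1-\la)<0$ at $1$, so $\gamma<1$. Hence $G*e^{-\gamma x}=e^{-\gamma x}/(1-\gamma^2)$, and (W2) gives
\[
1-P[w_1]=G*(1-w_1^p)\le Ce^{-\gamma z}.
\]
In the same way $1-P[w_2]\le Ce^{-\gamma'z'}$. Since $P[v]\le P[w_i]$ for both $i$, \eqref{eq-key} implies
\[
G*(v^p-u^p)\le\min\big(1-P[w_1],\,1-P[w_2]\big)\le C\min\big(e^{-\gamma z},e^{-\gamma'z'}\big).
\]
We integrate in $x$, using $\int G=1$ and $z+z'=\ell:=h+h'-(\la+\la')\tau$, and find
\[
\int_\R(v^p-u^p)\,dx\le C\Big(\frac1\gamma+\frac1{\gamma'}\Big)\exp\Big(-\frac{\gamma\gamma'\ell}{\gamma+\gamma'}\Big).
\]
By \eqref{eq-gamma},
\[
\frac{\gamma\gamma'(\la+\la')}{\gamma+\gamma'}=\frac{\gamma'(\gamma^2+p-1)+\gamma(\gamma'^2+p-1)}{p\,(\gamma+\gamma')}=d ,
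\]
so the right side is a constant multiple of $e^{d\tau}$.
\end{proof}

\begin{prop}[Recovering the parameters]\label{prop-dist}
If $(\la,\la',h,h')$ and $(\mu,\mu',k,k')$ give the same solution, then they are equal.
\end{prop}

\begin{proof}
Let $\tilde v=v_{\mu,\mu',k,k'}$. By Proposition \ref{prop-L1}, $\int|v^p-\tilde v^p|\,dx\to0$ as $\tau\to-\infty$. Put $x=\xi+\la\tau-h$ with $\xi$ fixed. At these points the second wave of each pair tends to $1$. Thus $v\to v_\la(\xi)$, while $\tilde v$ has the same limit as
\[
v_\mu\big(\xi+(\la-\mu)\tau+k-h\big).
\]
That limit is the constant $0$ or $1$ if $\mu\ne\la$, and it is $v_\la(\xi+k-h)$ if $\mu=\la$. By Fatou's lemma it equals $v_\la(\xi)$ for almost every $\xi$. Since $v_\la$ is strictly increasing, $\mu=\la$ and $k=h$. The reflection $x\mapsto-x$ gives $\mu'=\la'$ and $k'=h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
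Combine Propositions \ref{prop-limit}, \ref{prop-L1} and \ref{prop-dist}.
\end{proof}

\section{Curvature of the merging waves}\label{sec-geom}

The bound \eqref{eq-two} says that around each point the metric is uniformly equivalent to the Euclidean one in a suitable chart \eqref{eq-chart}. This is all that the curvature estimate requires.

\begin{thm}\label{thm-curv}
Let $u$ be as in Theorem \ref{thm-exist} and let $g=u^{\frac4{n-2}}g_{cyl}$. For every $T'<T$, $|\Rm(g)|$ is bounded on $S^n\times(-\infty,T']$.
\end{thm}

\begin{proof}
Since $g$ is smooth on $S^n\times(-\infty,T)$, it suffices to bound the curvature uniformly at points $(x_1,\theta_1)$ of the cylinder and at times $\tau_1\le\tau_0$. Let $a$ be the point of $I_{\tau_1}$ nearest to $x_1$. After a reflection in $x$, which exchanges the two waves, we may assume $x_1\le a$. In the chart \eqref{eq-chart} with this $a$, our point is some $y_1$ with $|y_1|\le1$. Let $B=B_{1/2}(y_1)$.

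We claim that
\begin{equation}\label{eq-rho}
|\rho(x,\tau)-(a-x)|\le C\qquad\text{for } y\in B\setminus\{0\},\quad \tau_1-1\le\tau\le\tau_1 .
\end{equation}
As $\rho$ is Lipschitz in $\tau$ with constant $\max(\la,\la')$, we need only check this at $\tau=\tau_1$. There $0\le\rho\le|x-a|$, so \eqref{eq-rho} holds wherever $|x-a|\le C$. If $x_1=a$, then $|y_1|=1$, and this covers all of $B$. If $x_1<a$, it covers the part of $B$ where $x\ge a$. On the remaining part $\rho=a-x$, because $a$ is then the left endpoint of $I_{\tau_1}$. This proves the claim.

By \eqref{eq-two} and \eqref{eq-rho}, the smooth solution $U=e^{a-x}u$ of \eqref{eq-flat} satisfies
\[
C^{-1}\le U\le C\qquad\text{on } B\times[\tau_1-1,\tau_1].
\]
By (S3), $|\nabla U|+|\nabla^2U|\le C$ at $(y_1,\tau_1)$. The curvature of the metric in \eqref{eq-flat} is controlled by $U$, $1/U$, $\nabla U$ and $\nabla^2U$. Hence $|\Rm|\le C$ at this point, with $C$ independent of $x_1$, $\theta_1$ and $\tau_1$.
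\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Theorem \ref{thm-exist} gives the solution, its smooth extension to $S^n$, estimate \eqref{eq-L1} and the distinctness of the solutions. Theorem \ref{thm-curv} gives the curvature bound, which by the discussion after \eqref{eq-RYF} is the type I property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} M. Bonforte and J. L. V\'azquez, \emph{Fractional nonlinear degenerate diffusion equations on bounded domains. Part I. Existence, uniqueness and upper bounds}, arXiv:1508.07871.

\bibitem{B} S. Brendle, \emph{Convergence of the Yamabe flow for arbitrary initial energy}, J. Differential Geom. 69 (2005), 217--278.

\bibitem{CKM1} H. Chen, S. Kim and M. Musso, \emph{Symmetry breaking and moduli for ancient Yamabe flows on the sphere}, arXiv:2606.22355.

\bibitem{CKM2} H. Chen, S. Kim and M. Musso, \emph{Soliton resolution and classification for ancient Yamabe flows on the sphere}, arXiv:2612.23179.

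\bibitem{Ch} B. Chow, \emph{The Yamabe flow on locally conformally flat manifolds with positive Ricci curvature}, Comm. Pure Appl. Math. 45 (1992), 1003--1014.

\bibitem{DKS} P. Daskalopoulos, J. King and N. Sesum, \emph{Extinction profile of complete non-compact solutions to the Yamabe flow}, arXiv:1306.0859.

\bibitem{DPKS1} P. Daskalopoulos, M. del Pino, J. King and N. Sesum, \emph{Type I ancient compact solutions of the Yamabe flow}, arXiv:1509.08803.

\bibitem{DPKS2} P. Daskalopoulos, M. del Pino, J. King and N. Sesum, \emph{New type I ancient compact solutions of the Yamabe flow}, arXiv:1601.05349.

\bibitem{DPS} P. Daskalopoulos, M. del Pino and N. Sesum, \emph{Type II ancient compact solutions to the Yamabe flow}, arXiv:1209.5479.

\bibitem{HN1} F. Hamel and N. Nadirashvili, \emph{Entire solutions of the KPP equation}, Comm. Pure Appl. Math. 52 (1999), 1255--1276.

\bibitem{HN2} F. Hamel and N. Nadirashvili, \emph{Travelling fronts and entire solutions of the Fisher-KPP equation in $\R^N$}, Arch. Ration. Mech. Anal. 157 (2001), 91--163.

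\bibitem{Hs} S.-Y. Hsu, \emph{Existence and properties of ancient solutions of the Yamabe flow}, arXiv:1606.02914.

\bibitem{K} J. R. King, \emph{Exact polynomial solutions to some nonlinear diffusion equations}, Phys. D 64 (1993), 35--65.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{P} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{V} J. L. V\'azquez, \emph{Smoothing and decay estimates for nonlinear diffusion equations}, Oxford Univ. Press, 2006.

\bibitem{Y} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. 39 (1994), 35--50.

\end{thebibliography}

\end{document}
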